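\documentclass[aps,prb,onecolumn,10pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathbf e}
\begin{document}

\title{The Ising spin glass near the Almeida-Thouless surface in $6-\epsilon$ dimensions:
hidden $O(-2)$ symmetry and resummed scaling functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Near the zero-field critical point in $6-\epsilon$ dimensions, the replicon mass of the Ising spin glass has a
perturbative zero, around which the $\epsilon$ expansion is spoiled by logarithms. We sum the leading and
next-to-leading logarithms of the replicon mass, and the leading ones of the longitudinal mass and the order parameter.
We also show, for every Feynman graph, that the zero-replica replicon theory with only the trace vertex is the
$O(N)$ traceless tensor model at $N=-2$. The second cubic coupling is therefore not generated at any loop order, and
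the flow from the critical point leaves weak coupling with a coupling ratio of order $\epsilon^{7/12}$. This occurs at
a length proportional to $\epsilon^{1931/2592}(13/12)^{1/\epsilon}$ in units of the longitudinal correlation length.
The approach to this length obeys a second, $\epsilon$-independent scaling law.
\end{abstract}

\maketitle

\section{Introduction}

The renormalization group (RG) treatment of the Edwards-Anderson spin glass \cite{EA},
$\mathcal H=-\sum_{(ij)}J_{ij}s_is_j-H\sum_is_i$, goes back to Harris, Lubensky and Chen \cite{HLC}.
In a weak field, near the critical temperature, it starts from the Lagrangian
\begin{equation}\label{L}
\mathcal L=\int d^dx\,\Big[\frac14\tr(\nabla\Phi)^2+\frac r4\tr\Phi^2-\frac w6\tr\Phi^3
-\frac{h^2}2\sum_{ab}\Phi_{ab}\Big].
\end{equation}
Here $\Phi$ is a symmetric $n\times n$ matrix with zero diagonal, $h^2\propto H^2$, and $n\to0$.
The observables of the replica symmetric (RS) phase are the order parameter $q=\langle\Phi_{ab}\rangle$, the
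longitudinal mass $\Gamma_L=\partial h^2/\partial q$, and the replicon mass $\Gamma_R$, which is the inverse spin glass
susceptibility. A zero of $\Gamma_R$ is the de Almeida-Thouless (AT) instability \cite{AT}.

Temesv\'ari \cite{T16}, extending Refs.~\cite{T08,PT}, computed the scaling functions of these observables in
$d=6-\epsilon$. He worked to first order in $\epsilon$ and in the scaled field $y\propto h^2$, and found below $T_c$
\begin{equation}\label{old}
\hat\Gamma_R=-2\epsilon+\Big[1+\frac\epsilon2\,(-8+3\ln2-4\ln y)\Big]\,y .
\end{equation}
The zero $y_0=2\epsilon+\dots$ defines the perturbative AT surface. He anticipated a singularity
$(y-y_0)^{\dot\gamma}$ there, but noted that the logarithm in (\ref{old}) does not exponentiate.
The behavior near $y_0$ was thus left undetermined.

Near $y_0$ only the replicon modes are light. Their theory has two cubic couplings, $w_1$ and $w_2$, whose one-loop
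flow runs away for $d\le6$ \cite{BR,PTD}. The flow has since been computed to three loops, and a strong-coupling fixed
point has been proposed \cite{CY,CHRSY}. In Ref.~\cite{CY}, $w_2=0$ appears as a flow line of the two-loop equations,
and the trajectory coming from the zero-field fixed point is listed as an open problem. The closest work to ours is
that of Moore and Read \cite{MR}. They joined the zero-field and replicon flows for $d>6$, using the lowest order
conditions $w_1=w$, $w_2=0$. H\"oller and Read \cite{HR} then found a quasi-first-order transition where $w_2/w_1$ is
driven above unity. Their extension to $d\le6$ rests on continuity of the phase diagram.

In this paper we follow the two-stage strategy of Ref.~\cite{MR}, apply it for $d\le6$, and carry it one order further.
This gives $\Gamma_R$ near $y_0$ with all terms of relative order $\epsilon^k\ln^k(y-y_0)$ and
$\epsilon^{k+1}\ln^k(y-y_0)$ summed. We also find a hidden symmetry of the replicon theory which controls the
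trajectory at every loop order. Our statements concern renormalized perturbation theory, with $n\to0$ taken graph by
graph. They do not decide whether a transition survives at strong coupling.

Section \ref{sec2} reduces (\ref{L}) to the replicon sector, and Section \ref{sec3} proves the symmetry.
The scaling functions are derived in Section \ref{sec4}. Section \ref{sec5} determines where they cease to apply and
obtains the second scaling law. Section \ref{sec6} relates the results to the proposed scenarios. One-loop formulas and
group factors are derived in the appendices.

\section{Reduction to the replicon sector below 6 dimensions}\label{sec2}

We use the $\overline{\rm MS}$ scheme with scale $\mu$, and put $g=Kw^2\mu^{-\epsilon}$, $K=(4\pi)^{-3}$.
A dot denotes $d/dl$, where $\mu\propto e^{-l}$. To two loops (Appendix \ref{appB}),
\begin{equation}\label{g}
\dot g=\epsilon g-2g^2-\frac{134}9g^3,\qquad
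g^*=\frac\epsilon2\Big[1-\frac{67}{18}\epsilon+O(\epsilon^2)\Big].
\end{equation}
Expansion about $\Phi_{ab}=q$ gives the tree-level masses and the free propagators
\begin{equation}
R=r+2wq,\qquad L=R+\Delta,\qquad \Delta=2wq,\qquad G_R=\frac1{p^2+R},\qquad G_L=\frac1{p^2+L}.
\end{equation}
Let $\e_a$ be the basis vectors of replica space and $\e=\sum_a\e_a$. A replicon matrix is a symmetric matrix $\psi$
with $\psi_{aa}=0$ and $\psi\e=0$. Replica symmetry allows one quadratic and two cubic invariants of $\psi$
\cite{BR,TDP}, so that the light modes are governed by
\begin{equation}\label{LR}
\mathcal L_R=\int d^dx\,\Big[\frac14\tr(\nabla\psi)^2+\frac m4\tr\psi^2-\frac{w_1}6\tr\psi^3
-\frac{w_2}6\sum_{ab}\psi_{ab}^3\Big],\qquad u=Kw_1^2\mu^{-\epsilon},\quad\rho=\frac{w_2}{w_1}.
\end{equation}
Here $\psi$ is $Z^{1/2}$ times the replicon part of $\Phi$.

We rely on the standard large-mass expansion \cite{decoupling}. At each loop order, (\ref{LR}) reproduces the replicon
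correlation functions of (\ref{L}) at momenta $k^2\lesssim m$, up to relative corrections $m/L$ times logarithms.
Its parameters are the \emph{hard parts} of the vertex functions of (\ref{L}). These are obtained by expanding the
integrands in $R$ and in the external momenta, dropping scaleless integrals, and subtracting poles. The replicon does not
mix with the heavy modes, so its one-particle irreducible two- and three-point functions suffice.

We match at $\mu^2=L$, call this scale $l=0$, and label the running parameters there by a subscript 0.
Appendix \ref{appA} gives
\begin{equation}\label{hard}
Z_0=1-\frac{37}{18}g,\qquad Z_0^{3/2}w_1=w\,(1-21g),\qquad Z_0^{3/2}w_2=6gw .
\end{equation}
Hence
\begin{equation}\label{init}
u_0=g\Big[1-\frac{215}6g+O(g^2)\Big],\qquad\rho_0=6g+O(g^2).
\end{equation}
In the scaling limit $g=g^*$, and
\begin{equation}\label{init*}
u_0=\frac\epsilon2\Big[1-\frac{779}{36}\epsilon+O(\epsilon^2)\Big],\qquad\rho_0=3\epsilon+O(\epsilon^2).
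\end{equation}
The value $3\epsilon$ coincides with the universal breakpoint of the order parameter function found in Ref.~\cite{PT}.

To first order in $g$ and $R$, the hard part $t=Z_0m_0$ of the replicon mass is
\begin{equation}\label{t}
t=\frac{h^2}q-2gL-6gR+4gR\ln\frac L{\mu^2}.
\end{equation}
Unlike $\Gamma_R$, the quantity $t$ is regular in $h^2$ at every order. The equation $t=0$ therefore defines the
perturbative AT surface to all orders. At lowest order $y=2h^2/(qL)$, and we recover $y_0=4g^*=2\epsilon$.

Let $h_0^2$, $q_0$ and $\Gamma_0$ be the perturbative values of $h^2$, $q$ and $\Gamma_L$ on this surface at a given
temperature. As scaling variable we take
\begin{equation}
Y=\frac{h^2-h_0^2}{q_0\Gamma_0}.
\end{equation}
It does not depend on the normalization of the field, and equals $(y-y_0)/2$ at lowest order. To first order in $Y$ we
have $\delta q=q_0Y$ and $\delta(h^2/q)=(1-2g)\Gamma_0Y$. In the one-loop terms of (\ref{t}) we may put
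$\delta R=\Gamma_0Y$ and $\delta L=2\Gamma_0Y$. It follows that
\begin{equation}\label{tY}
t=\Gamma_0Y\,[1-12g+O(g^2)].
\end{equation}

\section{The replicon propagator and its hidden symmetry}\label{sec3}

The free propagator of (\ref{LR}) is $P_{ab,cd}/(p^2+m)$. The tensor $P$ vanishes if $a=b$ or $c=d$, and otherwise
\begin{equation}\label{P}
P_{ab,cd}=\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}
-\frac{\delta_{ac}+\delta_{ad}+\delta_{bc}+\delta_{bd}}{n-2}+\frac2{(n-1)(n-2)} .
\end{equation}
It annihilates $\e$ in each index. We compare (\ref{LR}) with the model of Priest and Lubensky \cite{PL}.
That model has the Lagrangian (\ref{LR}) with $w_2=0$, but its field is a traceless symmetric $N\times N$ matrix.
It is $O(N)$ invariant, and its propagator carries the tensor
\begin{equation}\label{PN}
\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}-\frac2N\,\delta_{ab}\delta_{cd}.
\end{equation}
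We prove the following statement.

\medskip
\emph{Take any Feynman graph of (\ref{LR}) built from $w_1$ vertices, with replicon matrices on its amputated legs.
Its replica factor at $n=0$ is the combination of traces of products of these matrices that the $O(N)$ model assigns to
the same graph at $N=-2$.}
\medskip

Every expression below is a combination of Kronecker deltas whose coefficients are rational in $n$ and regular at
$n=0$. Index sums produce only nonnegative powers of $n$. A term with an explicit factor $n$ can therefore be dropped
at any stage, and we write $\doteq$ for equality up to such terms. The key fact is that $\e$ is a null vector,
$\e\cdot\e\doteq0$. The same fact underlies Cardy's change of variables in the random field problem \cite{Cardy}.

\begin{itemize}
\item \emph{The propagator.} Put $\mathbf v_{ab}=\e_a-\e_b$. For $a\ne b$ and $c\ne d$ we have $\mathbf v_{ab}^2=2$ and
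\[
(\mathbf v_{ab}\cdot\mathbf v_{cd})^2=\delta_{ac}+\delta_{ad}+\delta_{bc}+\delta_{bd}
+2\delta_{ac}\delta_{bd}+2\delta_{ad}\delta_{bc}.
\]
So $P_{ab,cd}\doteq\frac12(\mathbf v_{ab}\cdot\mathbf v_{cd})^2+\frac14\mathbf v_{ab}^2\mathbf v_{cd}^2$ for all values
of the indices. This is the covariance of
\begin{equation}\label{X}
\psi_{ab}=-\tfrac12\mathbf v_{ab}^TX\mathbf v_{ab}=X_{ab}-\tfrac12(X_{aa}+X_{bb}),
\end{equation}
where $X$ is a symmetric Gaussian matrix with
$\langle X_{ab}X_{cd}\rangle=\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}+\delta_{ab}\delta_{cd}$.

\item \emph{A projector of trace $-2$.} Single out replica 1 and define
$\Pi_{ab}=\mathbf v_{a1}\cdot\mathbf v_{b1}$, that is,
\[
\Pi=I-\e\e_1^T-\e_1\e^T+\e\e^T .
\]
Then $\Pi\e_1=0$ and $\Pi\e=n(\e-\e_1)\doteq0$. Consequently
\begin{equation}\label{Pi}
\Pi^2\doteq\Pi,\qquad\tr\Pi=2n-2\doteq-2 .
\end{equation}

\item \emph{The vertices.} To a replicon matrix $\psi$ associate $\chi=\Pi\psi\Pi$. Since $\psi\e=0$, its entries are
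$\chi_{ab}=\mathbf v_{a1}^T\psi\,\mathbf v_{b1}$. For the same reason $\psi\Pi\psi'=\psi\psi'$ for any two replicon
matrices, and $\tr\Pi\psi=0$. With (\ref{Pi}) this gives
\begin{equation}\label{traces}
\tr\chi\doteq0,\qquad\tr(\chi_1\cdots\chi_k)\doteq\tr(\psi_1\cdots\psi_k).
\end{equation}
We may thus replace $\psi$ by $\chi$ on every leg, internal or external, of every $w_1$ vertex.

\item \emph{The lines.} In (\ref{X}) the terms $X_{aa}$ and $X_{bb}$ drop out of $\chi$, because
$\mathbf v_{a1}\cdot\e=0$. Hence $\chi_{ab}=\mathbf v_{a1}^TX\mathbf v_{b1}$, and after the replacement each internal
line carries
\[
\langle\chi_{ab}\chi_{cd}\rangle\doteq\Pi_{ac}\Pi_{bd}+\Pi_{ad}\Pi_{bc}+\Pi_{ab}\Pi_{cd}.
\]
This is (\ref{PN}) with $\delta\to\Pi$ and $N=-2$.
\end{itemize}

An $O(N)$ graph is evaluated using only two facts: $\delta$ is a symmetric projector of trace $N$, and it acts as the
identity on the traceless external matrices. By (\ref{Pi}) and (\ref{traces}), both hold for $\Pi$ with $N=-2$.
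The graph therefore has the $O(-2)$ value in terms of traces of the external $\chi$'s. By (\ref{traces}) these equal the
traces of the external $\psi$'s, which completes the proof.

In particular, a three-leg graph made of $w_1$ vertices is proportional to $\tr\psi_1\psi_2\psi_3$. The two cubic
vertices remain linearly independent at $n=0$: their Gram form, which is the replica factor of the one-loop self-energy,
is proportional to the nondegenerate form $4w_1^2-16w_1w_2+11w_2^2$ \cite{BR}. Such a graph therefore contributes
nothing to $w_2$, and
\begin{equation}\label{nonren}
\dot w_2=0\quad\text{at}\quad w_2=0,\qquad\text{to all loop orders.}
\end{equation}
On this line the RG functions are those of the tensor model, which are known to four loops \cite{GHR}.

Write $\dot Z=\eta Z$ and $\dot m=(\zeta-\eta)m$, where $m$ is not rescaled by $\mu^2$. The one-loop equations are
\cite{BR,PTD,MR}
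\begin{gather*}
\dot w_1=\big[\tfrac12(\epsilon-3\eta)+u(14-36\rho+18\rho^2+\rho^3)\big]w_1,\qquad
\dot w_2=\big[\tfrac12(\epsilon-3\eta)+u(24-60\rho+34\rho^2)\big]w_2,\\
\zeta=6\eta=2u\,(4-16\rho+11\rho^2).
\end{gather*}
We shall see that $\rho=O(u)$ along the trajectory. Two-loop terms are then needed only at $\rho=0$, where the tensor
model supplies them (Appendix \ref{appB}). With this counting,
\begin{equation}\label{flow}
\begin{aligned}
\dot u&=u\,[\epsilon+24u+bu^2-56u\rho+O(u^3)],&\qquad b&=\frac{3862}9,\\
\zeta&=8u+cu^2-32u\rho+O(u^3),& c&=\frac{328}3,\\
\dot\rho&=\rho\,[10u+O(u^2)],&\eta&=\frac43u+O(u^2).
\end{aligned}
\end{equation}
By (\ref{nonren}), the factor $\rho$ in $\dot\rho$ is present at every order.

\section{Asymptotic behavior around the Almeida-Thouless surface}\label{sec4}

Throughout this section $0<Y\ll1$, and corrections suppressed by a further power of $Y$ are omitted.

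\subsection{The running couplings}

It is convenient to parametrize the trajectory by $\Omega\ge1$, where
\begin{equation}
s=\epsilon+24u,\qquad\Omega=\frac s{s_0},\qquad\kappa=\frac\epsilon{s_0}.
\end{equation}
At the zero-field fixed point, $s_0=13\epsilon$ and $\kappa=1/13$ to lowest order. In $d=6$ one has $\kappa=0$.
From (\ref{flow}), $d\ln\rho/du=10/s+O(1)$, so that
\begin{equation}\label{rho}
\rho=6g\,\Omega^{5/12}\,[1+O(u)].
\end{equation}
Since $\Omega\le u/u_0$, this confirms that $\rho=O(u)$. Furthermore,
\begin{equation}\label{dl}
\frac{dl}{du}=\frac1{us}-\frac{bu-56\rho}{s^2}+O(1),\qquad
\zeta\,\frac{dl}{du}=\frac8s+\frac{cu-32\rho}s-\frac{8u\,(bu-56\rho)}{s^2}+O(u).
\end{equation}
The error terms are uniform in $\Omega$, because $s\ge24u$. We insert $u=s_0(\Omega-\kappa)/24$ and, from
(\ref{rho}), $\rho\simeq s_0(1-\kappa)\Omega^{5/12}/4$. The first equation then integrates to
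\begin{equation}\label{l}
l(\Omega)=\frac1\epsilon\ln\frac u{u_0\Omega}
-\frac{1931}{2592}\Big[\ln\Omega-\kappa\Big(1-\frac1\Omega\Big)\Big]
+(1-\kappa)\big(1-\Omega^{-7/12}\big)+O(u).
\end{equation}
At the fixed point, (\ref{init*}) turns the first term into
\begin{equation}\label{l*}
\frac1\epsilon\ln\frac{13-\Omega^{-1}}{12}+\frac{779}{36}\,\frac{\Omega-1}{13\Omega-1}+O(\epsilon).
\end{equation}
In the same way $\int_0^l\eta\,dl=\frac1{18}\ln\Omega+O(u)$, and
\begin{multline}\label{intzeta}
\int_0^l\zeta\,dl=\frac13\ln\Omega
+\frac{s_0}{7776}\Big[-455(\Omega-1)+2386\,\kappa\ln\Omega-1931\,\kappa^2\Big(1-\frac1\Omega\Big)\Big]\\
-\frac{s_0(1-\kappa)}3\Big[\Omega^{5/12}-1+\kappa\big(1-\Omega^{-7/12}\big)\Big]+O(u^2).
\end{multline}

\subsection{The replicon mass}

In the reduced theory only the $G_RG_R$ term of the self-energy (\ref{self}) is present. It gives
\[
\Gamma_R=Zm\,\{1-4u\,[\ln(m/\mu^2)-1]+O(u^2)\}.
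\]
We stop the flow where $m=\mu^2=Le^{-2l}$, so that no large logarithm remains. Then $\Gamma_R=Zm(1+4u)$.
The product $Zm$ can be written in two ways:
\[
Zm=t\exp\int_0^l\zeta\,dl=Z_0Le^{-2l}\exp\int_0^l\eta\,dl .
\]
With (\ref{tY}) and (\ref{intzeta}) we obtain the scaling function in parametric form:
\begin{align}
\frac{\Gamma_R}{\Gamma_0}&=Y\,\Omega^{1/3}\,\big[1+s_0C(\Omega)+O(u^2)\big],\label{R1}\\
\frac{\Gamma_R}{\Gamma_0}&=e^{-2l(\Omega)}\,\Omega^{1/18}\,[1+O(u)],\label{R2}
\end{align}
where
\begin{equation}\label{C}
C(\Omega)=\frac{841(\Omega-1)+2386\,\kappa\ln\Omega-1931\,\kappa^2(1-\Omega^{-1})}{7776}
-\frac{1-\kappa}3\Big[\Omega^{5/12}+\kappa\big(1-\Omega^{-7/12}\big)\Big].
\end{equation}
Because $d\ln\Omega/dl\simeq24u$, the $O(u)$ errors in (\ref{l}) and (\ref{R2}) change $\Gamma_R/Y$ only at relative
order $u^2$. Equations (\ref{l}), (\ref{l*}) and (\ref{R1})--(\ref{C}), with $s_0=13\epsilon$ and $\kappa=1/13$,
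thus sum the leading and next-to-leading logarithms with no free constant.

Three consequences can be read off.
\begin{itemize}
\item For $\epsilon\to0$ at fixed $Y^{-\epsilon/2}<13/12$, the parameter can be eliminated:
\begin{equation}\label{LL}
\Omega=\frac1{13-12\,Y^{-\epsilon/2}},\qquad
\frac{\Gamma_R}{\Gamma_0}=\frac Y{\big(13-12\,Y^{-\epsilon/2}\big)^{1/3}}.
\end{equation}

\item To first order, $\Gamma_R/\Gamma_0=Y(1-4\epsilon-2\epsilon\ln Y)$. This agrees with Ref.~\cite{T16}.
To compare, add to (\ref{old}) the tree-level term $-y^2/2$, which affects the slope at $y_0$, and use the shifted mass
$y-y_0$ in the logarithm. In the units of that paper $q_0=1+(4+\ln2)\epsilon/2$.

\item The leading logarithms of $\Gamma_R/(\Gamma_0Y)$ are $1-2\epsilon\ln Y+\frac{17}2\epsilon^2\ln^2Y+\dots$.
A power law would require the coefficient $2$ in place of $17/2$. The effective exponent
$d\ln\Gamma_R/d\ln Y=1-4u+O(u^2)$ starts at $1-2\epsilon$ and keeps decreasing throughout the weak-coupling region.
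\end{itemize}

\subsection{The longitudinal mass and the order parameter}

These two quantities become singular through the vacuum energy of the $n(n-3)/2$ replicon modes. At one loop, each mode
contributes $-\frac1{12}K\mu^{-\epsilon}m^3[\ln(m/\mu^2)-\frac{11}6]$. The sum of this term and the additive constant $f$
of the Lagrangian must not depend on $\mu$. Hence $\dot f=\frac16K\mu^{-\epsilon}m^3$ per mode.

To leading order the previous subsections give
\[
m=m_0\Omega^{5/18},\qquad K\mu^{-\epsilon}=\frac u{w^2\Omega},\qquad dl=\frac{d\Omega}{24u\Omega}.
\]
The part of $f$ accumulated along the flow is therefore
\begin{equation}
f=\frac{m_0^3}{144w^2}\int_1^\Omega\Omega'^{-7/6}\,d\Omega'=\frac{m_0^3}{24w^2}\big(1-\Omega^{-1/6}\big).
\end{equation}
The loops that remain at the stopping scale are of order $u\,m_0^3/w^2$.

The potential per replica contains $\frac12h^2q-\frac32f$. Stationarity in $q$ shows that $\Gamma_L$ contains
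$3\,\partial_q^2f$. Now $\partial m_0/\partial q=2w$ at leading order, while differentiating $\Omega$ costs a factor $u$.
The singular part of $\Gamma_L$ is thus $3m_0(1-\Omega^{-1/6})$, with $m_0\simeq\Gamma_0Y$. We add the regular variation
$2\Gamma_0Y$ and integrate $\partial q/\partial h^2=1/\Gamma_L$:
\begin{align}
\frac{\Gamma_L}{\Gamma_0}&=1+Y\,\big[5-3\Omega^{-1/6}+O(u)\big],\\
\frac q{q_0}&=1+Y-\frac{Y^2}2\,\big[5-3\Omega^{-1/6}+O(u)\big].
\end{align}
Expanding with (\ref{LL}) reproduces the term $-3\epsilon Y\ln Y$ of the first order longitudinal mass \cite{T16}.
After summation this logarithm is bounded: the coefficient of $Y$ rises from 2 and stays below 5.

\section{Discussion: range of validity and the second scaling law}\label{sec5}

The results of Section \ref{sec4} rest on the following conditions.
\begin{itemize}
\item The system is close to the zero-field critical point. The additional symmetry breaking field studied in
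Ref.~\cite{T16} is then negligible compared with $h^2$, as shown there.
\item The variable $Y$ is measured from the all-order surface $t=0$. We have not improved the first order value of
$y_0$, so $h_0^2$ must be treated as a parameter when $Y$ is very small.
\item Both $\epsilon$ and the running coupling $u$ are small. The coefficient in (\ref{init*}) is large, and we do not
suggest an extrapolation to $d\le5$.
\end{itemize}

The last condition fails at a nonzero $Y$, which we now compute. Put $v=24u$ and let $s_0\to0$ at fixed small $v$.
At the fixed point this means $\epsilon\to0$. In $d=6$ it is simply the weak-field limit. Equation (\ref{rho}) becomes
\begin{equation}\label{rhosmall}
\rho=\frac{1-\kappa}4\,s_0^{7/12}\,v^{5/12}\,[1+O(v)]\longrightarrow0 .
\end{equation}
The symmetry is essential here. A term $u^k$ in $\dot\rho$ at any loop order would leave a nonzero limit of order
$v^{k-1}$, and (\ref{nonren}) excludes all such terms.

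Since $u/(u_0\Omega)=(1+\epsilon/24u_0)/(1+\epsilon/v)$, Eq.~(\ref{l}) takes in this limit the form
\begin{equation}\label{lx}
l=l_\times-\frac1v-\frac{1931}{2592}\ln v+O(v),\qquad
l_\times=\frac1\epsilon\ln\Big(1+\frac\epsilon{24u_0}\Big)+\frac{1931}{2592}(\ln s_0+\kappa)+1-\kappa .
\end{equation}
The longitudinal and replicon correlation lengths are $\xi_L\simeq L^{-1/2}$ and $\xi_R\simeq\xi_Le^l$.
Weak coupling therefore requires $\xi_R\ll\xi_\times\equiv\xi_Le^{l_\times}$. At the fixed point,
\begin{equation}\label{xi}
\frac{\xi_\times}{\xi_L}\simeq e^{c_\times}\,(13\epsilon)^{1931/2592}\Big(\frac{13}{12}\Big)^{1/\epsilon},\qquad
c_\times=\frac{779}{468}+\frac{1931}{33696}+\frac{12}{13}=\frac{89123}{33696}.
\end{equation}
In $d=6$ the first term of $l_\times$ is $1/(24u_0)$, and (\ref{g}) gives
$1/g=2\ln\xi_L+\frac{67}9\ln\ln\xi_L+\text{const}$. In microscopic units,
\begin{equation}
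\xi_\times\propto\xi_L^{13/12}\,(\ln\xi_L)^{-1127/2592},\qquad d=6 .
\end{equation}

Now define $Y_\times=s_0^{5/18}e^{-2l_\times}$. At the fixed point it is proportional to
$\epsilon^{-1571/1296}(12/13)^{2/\epsilon}$. Equations (\ref{R1}) and (\ref{R2}) reduce to the scaling law
\begin{equation}\label{second}
\frac{\Gamma_R}{\Gamma_0}=s_0^{-1/3}\,Y\,F(Y/Y_\times),
\end{equation}
where
\begin{equation}\label{F}
F=v^{1/3}\Big[1+\frac{841}{7776}v+O(v^2)\Big],\qquad
\ln\frac Y{Y_\times}=\frac2v+\frac{1571}{1296}\ln v+O(v).
\end{equation}

The law (\ref{second}) holds to all orders in $v$. To see this, truncate the RG functions at any loop order and fix
small $v_1<v$. On the interval $[v_1,v]$ both $\epsilon$ and $\rho$ tend to zero uniformly, by (\ref{rhosmall}).
The increments of $l$, $\int\zeta\,dl$ and $\int\eta\,dl$ over this interval therefore tend to those of the
six-dimensional theory with $w_2=0$. So does the loop series for $\Gamma_R/(Zm)$ at the stopping scale.
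At $v_1$ the three integrals are given by Section \ref{sec4}, with errors $O(v_1)$ uniformly in $s_0$.
Letting $v_1\to0$ after $s_0\to0$ fixes the integration constants.
By Section \ref{sec3}, every coefficient in (\ref{F}) is thus a property of the six-dimensional $O(-2)$ tensor model.
The same function $F$ applies for $\epsilon\to0$ and for $H\to0$ in $d=6$.

\section{Final remarks}\label{sec6}

The zero of (\ref{old}) locates a narrow window, of width $Y_\times$, at whose edge the spin glass susceptibility
exceeds the longitudinal one by a factor $(13/12)^{2/\epsilon}$, up to a power of $\epsilon$. We have computed the
approach to this window from the RS side. The expansion stops while $\Gamma_R$ is still positive, so it does not show
that $\Gamma_R$ vanishes. A strong-coupling fixed point \cite{CY}, a zero-temperature one \cite{zeroT}, and the absence
of a transition \cite{YM} all remain possible. Any asymptotic exponent $\dot\gamma$ can show itself only inside the
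window.

The results do constrain how strong coupling is entered. The condition $\rho>1$ of Ref.~\cite{HR} is not met at weak
coupling, at any loop order. Instead the trajectory converges to $w_2=0$, which in the two-loop flow of Ref.~\cite{CY}
is the boundary of the basin of the proposed fixed point. This suggests studying the one-coupling $O(-2)$ model
nonperturbatively, with $w_2$ as a small symmetry breaking perturbation. We have not shown that (\ref{second}) persists
beyond perturbation theory.

A different one-parameter cubic theory, with $w_1=w_2$, was found by Temesv\'ari and De Dominicis to reproduce itself
under the RG at $n=0$ \cite{TD}. The symmetry established here concerns $w_2=0$. Its proof uses replica factors only, so
it holds equally for long-range and hierarchical kinetic terms.

\appendix

\section{One-loop vertex functions and their hard parts}\label{appA}

Let $\int$ stand for $K^{-1}\mu^\epsilon\int d^dp/(2\pi)^d$ with poles subtracted, and let
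$J_k(M)=\int(p^2+M)^{-k}$. At $d=6$, with $\lambda=\ln(M/\mu^2)$,
\begin{equation}\label{J}
J_1=-\frac{M^2}2\Big(\lambda-\frac32\Big),\qquad J_2=M(\lambda-1),\qquad J_3=-\frac\lambda2 .
\end{equation}

\subsection{The equation of state}

The RS Hessian has the masses $R$, $L-n\Delta/2$ and $L-n\Delta$, with multiplicities $n(n-3)/2$, $n-1$ and $1$.
The one-loop potential per replica is therefore
\[
\frac{h^2q}2-\frac{rq^2}4-\frac{wq^3}3
+\frac g{2w^2}\int\Big[-\frac32\ln(p^2+R)+\ln(p^2+L)-\frac\Delta2G_L\Big].
\]
Stationarity in $q$ gives
\begin{equation}\label{eos}
\frac{h^2}q=R-\frac{2g}\Delta\,\big[3J_1(L)-3J_1(R)+2\Delta J_2(L)\big].
\end{equation}

\subsection{The replicon self-energy}

For $a\ne b$ and $c\ne d$ the full propagator is
\[
G_{ab,cd}=G_1(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})
+G_2(\delta_{ac}+\delta_{ad}+\delta_{bc}+\delta_{bd})+G_3 .
\]
At $n=0$ the eigenvalues above give $G_1=G_R$, $G_2=(G_R-G_L)/2$ and $G_3=G_R-G_L-\Delta G_L^2$.
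Let a prime denote the momentum $\mathbf p+\mathbf k$. Because $\psi\e=0$, only the terms
$\delta_{ac}\delta_{bd}$ and $\delta_{ad}\delta_{bc}$ survive in the bubble:
\[
\sum_{abcdij}\psi_{ab}\psi_{cd}\,G_{ai,cj}G'_{bi,dj}\doteq
\big[-2G_1G_1'-2(G_1G_2'+G_2G_1')+16G_2G_2'+2(G_1G_3'+G_3G_1')\big]\tr\psi^2 .
\]
Hence
\begin{equation}\label{self}
\Gamma_R(k)=k^2+R-g\int\big[4G_RG_R'-10G_RG_L'+4G_LG_L'-4\Delta G_RG_L'^{\,2}\big].
\end{equation}
At $k=0$ the integrand is $4G_R^2-14G_RG_L+8G_L^2$, in agreement with Refs.~\cite{T16,TDP}.
We use $\int G_RG_L=[J_1(R)-J_1(L)]/\Delta$ and drop $J_1(R)$ and $J_2(R)$, both here and in (\ref{eos}). This leaves
\[
t-\frac{h^2}q=-4g\Big[\frac{2J_1(L)}\Delta+J_2(L)\Big],
\]
whose expansion to first order in $R$ is (\ref{t}).

For a bubble with masses $M_1$ and $M_2$, the $k^2$ derivative at $k=0$ is
\[
\int_0^1d\alpha\,\alpha(1-\alpha)\ln\frac{(1-\alpha)M_1+\alpha M_2}{\mu^2}.
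\]
At $R=0$ and $\mu^2=L$, the derivatives for $G_RG_L'$, $G_LG_L'$ and $\Delta G_RG_L'^{\,2}$ are $-5/36$, $0$ and $-1/6$.
Thus $Z_0=1-g\,(\frac{25}{18}+\frac23)=1-\frac{37}{18}g$.

\subsection{The cubic vertices}

Add a constant replicon background $\psi$ to $\Phi$. Put $A=w\psi$, $x=p^2+R$ and $z=p^2+L$.
On unrestricted symmetric matrices the Hessian acts as $\varphi\mapsto\mathcal M\varphi+\varphi\mathcal M$, where
$\mathcal M=\frac x2I-\frac\Delta2\e\e^T-A$. Since $\e$ is null and $A\e=0$,
\[
e^{-\tau\mathcal M}\doteq e^{-\tau x/2}\Big(e^{\tau A}+\frac{\tau\Delta}2\,\e\e^T\Big).
\]
The logarithm of the unrestricted determinant is
$-\frac12\int_0^\infty\frac{d\tau}\tau[(\tr e^{-\tau\mathcal M})^2+\tr e^{-2\tau\mathcal M}]$, up to a constant.
Its cubic term is $-\frac4{3x^3}\tr A^3$.

The restriction $\varphi_{aa}=0$ multiplies the determinant by $\det D$. Here
$D_{ab}=\int_0^\infty d\tau\,[(e^{-\tau\mathcal M})_{ab}]^2$ is the block of the inverse Hessian on diagonal matrices.
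With $\circ$ the entrywise product, the terms of $D$ of order 0 to 3 in $A$ are
\begin{align*}
D_0&=\frac z{x^2}I+\frac{\Delta^2}{2x^3}\e\e^T,&
D_2&=\frac{3\Delta}{x^4}A^2+\frac2{x^3}\big(\operatorname{diag}A^2+A\circ A\big),\\
D_1&=\frac{2\Delta}{x^3}A,&
D_3&=\frac{4\Delta}{x^5}A^3+\frac2{x^4}\big(\operatorname{diag}A^3+3A\circ A^2\big).
\end{align*}
We have $D_0^{-1}\doteq\frac{x^2}zI-\frac{\Delta^2x}{2z^2}\e\e^T$ and $D_1\e=0$. The cubic term of $\ln\det D$ is then
\begin{multline*}
\tr D_0^{-1}D_3-\frac{x^4}{z^2}\tr D_1D_2+\frac{x^6}{3z^3}\tr D_1^3\\
=\frac1{x^3}\Big[\frac{4\Delta+2x}z-\frac{4\Delta^2}{z^2}-\frac{6\Delta^2}{z^2}+\frac{8\Delta^3}{3z^3}\Big]\tr A^3
-\frac{4\Delta}{x^2z^2}\sum_{ab}A_{ab}^3 .
\end{multline*}
The one-loop potential is one half of the momentum integral of the two logarithms. With $\Delta=z-x$, the vertices
$W_1$ and $W_2$ that multiply $-\frac16\tr\psi^3$ and $-\frac16\sum\psi_{ab}^3$ are
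\begin{equation}
\frac{W_1}w=1+g\int\big[14G_R^3-30G_R^2G_L+6G_RG_L^2+8G_L^3\big],\qquad
\frac{W_2}w=12g\int\big[G_R^2G_L-G_RG_L^2\big].
\end{equation}
As checks, $G_L=G_R$ gives the zero-field vertex factor $-2$, and $G_L=0$ gives the factor $14$ of Ref.~\cite{BR}.
At $R=0$ and $\mu^2=L$,
\[
\int G_R^2G_L=-\int_0^1d\alpha\,(1-\alpha)\ln\alpha=\frac34,\qquad
\int G_RG_L^2=-\int_0^1d\alpha\,\alpha\ln\alpha=\frac14,\qquad\int G_L^3=0 .
\]
The term $G_R^3$ has no hard part. This gives the vertices in (\ref{hard}).

\section{Two-loop coefficients}\label{appB}

Consider a cubic theory with a single invariant tensor and squared coupling $u$. Let $T_2$, $T_3$ and $T_5$ be the group
factors of the bubble, the triangle and the nonplanar two-loop vertex. In minimal subtraction \cite{ABKM},
\begin{equation}\label{general}
\begin{gathered}
\dot u=\epsilon u+\frac{4T_3-T_2}2u^2+\frac{11T_2^2-66T_2T_3+108T_3^2+72T_5}{72}u^3,\\
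\eta=\frac{T_2}6u+\frac{T_2(24T_3-11T_2)}{216}u^2,\qquad
\zeta=T_2u+\frac{T_2(24T_3-T_2)}{24}u^2 .
\end{gathered}
\end{equation}
Let $S_\theta$, $S_4$ and $S_{33}$ be the index sums of the vacuum graphs $\theta$ (two vertices), $K_4$ and $K_{3,3}$.
Then $T_2$ is $S_\theta$ per field component, $T_3=S_4/S_\theta$, and $T_5=S_{33}/S_\theta$.

\subsection{The zero-field theory}

Here $S_\theta=n(n-1)(n-2)$, so that $T_2=2(n-2)$. Counting labelings with three and with four distinct replicas gives
$T_3=1+(n-3)$ and $T_5=2+6(n-3)$. At $n=0$ these yield (\ref{g}). They also reproduce the known exponent
$\eta=-\epsilon/3+\frac{34}{27}\epsilon^2$ \cite{Green}.

\subsection{The tensor model}

The first two terms of (\ref{PN}) are an untwisted and a twisted ribbon, and the third deletes the line.
For a graph $\mathcal G$ with $j$ independent cycles and $k$ components, let $\Psi(\mathcal G)$ be $N^{j-k}$ times the
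average of $N^{\rm faces}$ over all twistings. It equals 1 for a forest, and is unchanged by subdividing a line or
removing a dangling one. A vacuum graph with $V$ vertices and $E$ lines has
\[
S=2^EN^{V-E}\sum_{\mathcal G}(-1)^{E-E(\mathcal G)}\,\Psi(\mathcal G),
\]
where the sum runs over its spanning subgraphs. The face counts for the circle and the three graphs give
\begin{gather*}
\Psi_\circ=\frac{N(N+1)}2,\qquad\Psi_\theta=\frac{N^2(N^2+3N+4)}8,\\
\Psi_4=\frac{N^3(N^3+7N^2+28N+28)}{64},\qquad\Psi_{33}=\frac{N^4(3N^3+37N^2+108N+108)}{256}.
\end{gather*}
The sums over subgraphs of $\theta$, $K_4$ and $K_{3,3}$ are, respectively,
\[
\Psi_\theta-3\Psi_\circ+2,\qquad\Psi_4-6\Psi_\theta+11\Psi_\circ-6,\qquad
\Psi_{33}-9\Psi_4+30\Psi_\theta-42\Psi_\circ+20 .
\]
There are $(N-1)(N+2)/2$ field components, and therefore
\begin{equation}
T_2=\frac{2(N+4)(N-2)}N,\qquad T_3=\frac{N^2+4N-24}N,\qquad T_5=\frac{2(3N^3-8N^2-96N+320)}{N^2}.
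\end{equation}
At $N=3$ these factors and (\ref{general}) reproduce the pure tensor one- and two-loop coefficients of Ref.~\cite{GHR}.
At $N=-2$ they are $8$, $14$ and $228$, which gives $b=3862/9$ and $c=328/3$ in (\ref{flow}).

\end{document}
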